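\documentclass[preprint,12pt,authoryear]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{booktabs}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\Hs}{\mathcal H}
\newcommand{\nvec}{\boldsymbol n}
\newcommand{\OPT}{\mathrm{OPT}}
\numberwithin{equation}{section}

\begin{document}
\begin{frontmatter}
\title{Linear-time staircase searching and the exact complexity of lot sizing with piecewise-concave production costs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine the complexity of single-item lot sizing with piecewise-concave costs in the cost-oracle model. There are $T$ periods, a fixed number $m$ of common positive production breakpoints, and at most $K$ stock boundary levels in each period. We give a deterministic algorithm using $O_m(KT^{m+2})$ operations and $O_m(KT^{m+1})$ space. We also prove that every algorithm, including a randomized one with bounded error, needs $\Omega_m(KT^{m+2})$ cost evaluations. For fixed $K$ and common levels, the previous bounds were $O(T^{m+2}\alpha(T+2))$ deterministic time and $O(T^{m+2})$ expected time, where $\alpha$ is the inverse Ackermann function. The upper bound rests on a deterministic linear-time algorithm for the row minima of a totally monotone staircase matrix, which removes the factor $\alpha$ from the 1990 bound of Klawe and Kleitman. The lower bound holds with a production capacity, no backlogging, and continuous nondecreasing costs. In particular, constant-capacity lot sizing with concave production and holding costs has complexity $\Theta(T^3)$ in this model.
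\end{abstract}
\end{frontmatter}

\section{Introduction}\label{sec:intro}
Capacities, minimum orders and subcontracting all lead to production costs that are concave only between certain quantities. Storage limits and backlog charges have the same effect on stock costs. We consider single-item lot sizing over $T$ periods with costs of this kind. Production has $m$ positive breakpoints shared by all periods, each stock cost has at most $K$ boundary levels, and the cost functions are accessed by evaluation.

\citet{florian1971} solved the constant-capacity case with concave costs in $O(T^4)$ time, and \citet{hoesel1996} obtained $O(T^3)$ when holding costs are linear. Building on the structure found by \citet{swoveland1975}, \citet{koca2014} gave an $O(T^{2m+3})$ algorithm for fixed $m$. For piecewise-linear costs, \citet{ou2017} reached $O(T^{m+2}\log T)$ and \citet{paplinear} reached $O(T^{m+2})$. The best bounds we know for nonlinear pieces are those of \citet{papmonge}. For a fixed number of stock levels common to all periods, that paper gives $O(T^{m+2}\alpha(T+2))$ deterministic time and $O(T^{m+2})$ expected Las Vegas time, both with $O(T^{m+2})$ space. It leaves a deterministic $O(T^{m+2})$ algorithm open and proves no lower bound for the problem.

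Our main result is that the complexity is
\begin{equation}\label{eq:main}
 \Theta_m\bigl(KT^{m+2}\bigr)\qquad\text{for every fixed $m\geq1$ and all $K\geq1$.}
\end{equation}
The upper bound, Theorem~\ref{thm:upper}, is deterministic and uses $O_m(KT^{m+1})$ space. The stock levels may change from period to period, and $K$ may grow with $T$. The lower bound, Theorem~\ref{thm:lower}, counts cost evaluations alone and also applies to randomized algorithms.

The factor $\alpha$ comes from finding row minima in staircase matrices. Complete totally monotone matrices can be searched in linear time by SMAWK \citep{aggarwal1987}. For staircases of order $n$, \citet{aggarwal1990} obtained $O(n\log\log n)$ and \citet{klawe1990} obtained $O(n\alpha(n))$. \citet{chan2021} gave a randomized algorithm with expected linear time for Monge staircases. For more general partial matrices, $\Omega(n\alpha(n))$ evaluations can be necessary \citep{klawe1992}. Theorem~\ref{thm:stair} gives deterministic linear time for all totally monotone staircases; we know of no earlier such bound. The method scans the columns with a stack and spreads one search for their crossing rows over many consecutive columns. Letting successive items advance a shared search is an idea we take from work on finding extrema with unary predicates \citep{gao1993}.

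The reduction from lot sizing to matrix searching combines known ingredients. Dynamic programming over a grid of cumulative production levels goes back to \citet{kirca1990} and is developed by \citet{mehiri2026}. \citet{papcritical} uses such a grid to obtain period-specific inventory bounds and $O(T^{m+1})$ space for all-units discounts with linear holding costs. The Monge property of a concave production piece and its division into staircases are used by \citet{papmonge}. The new contributions here are the staircase search and the lower bound.

Section~\ref{sec:model} states the model and identifies a grid containing an optimal plan. Section~\ref{sec:algorithm} presents the algorithm, and Section~\ref{sec:lower} proves the lower bound. Section~\ref{sec:special} discusses special cases and limitations, and Section~\ref{sec:conclusion} closes with open questions.

\section{Problem definition and properties of optimal solutions}\label{sec:model}
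\subsection{Costs and domains}
Demands $d_1,\ldots,d_T\geq0$ and an initial stock $s_0$ are given. A plan chooses production $x_t\geq0$ and ending stock $s_t$, where negative stock denotes backlog. The problem is
\begin{equation}\label{eq:problem}
 \min\ \sum_{t=1}^T\bigl(p_t(x_t)+h_t(s_t)\bigr)
 \quad\text{subject to}\quad s_t=s_{t-1}+x_t-d_t\quad(t=1,\ldots,T).
\end{equation}
A plan is feasible if its cost is finite.

\begin{assumption}[Production costs]\label{ass:prod}
Breakpoints $0=b_0<b_1<\cdots<b_m$ are given. A production piece is an interval $[b_{\ell-1},b_\ell]$, the ray $[b_m,\infty)$, or a singleton $\{b_\ell\}$. Each period has a list $\mathcal J_t$ of pieces. The function $p_t$ is finite, nonnegative and concave on every listed piece, and equals $+\infty$ elsewhere.
\end{assumption}

\begin{assumption}[Stock costs]\label{ass:stock}
Each period has a nonempty sorted set $\Hs_t$ of at most $K$ levels. A stock piece is one of the closed intervals or rays into which $\Hs_t$ divides the line, or a single level. The function $h_t$ is finite, nonnegative and concave on each of some pieces, and equals $+\infty$ elsewhere.
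\end{assumption}

Concavity refers to the values on the closed piece, so setup charges are allowed. A terminal condition $s_T=0$ or $s_T\geq0$ is imposed through $h_T$, with $0\in\Hs_T$. The model of \citet{papmonge}, under each of its three terminal conventions, is the case in which all sets $\Hs_t$ are equal and contain $0$ and $s_0$.

\subsection{Notation and computational model}
Put $Q_t=d_1+\cdots+d_t$, $Q_0=0$ and $\Hs_0=\{s_0\}$. We describe a plan by its \emph{cumulative levels} $z_t=s_t+Q_t$, so that $x_t=z_t-z_{t-1}$. We write $v^+=\max\{v,0\}$.

Arithmetic is exact. An arithmetic operation, a comparison, an array access and a \emph{cost query} each take unit time. A cost query returns one value $p_t(x)$ or $h_t(s)$, possibly $+\infty$. Constants in $O_m$, $\Omega_m$ and $\Theta_m$ depend only on $m$.

\subsection{A grid containing an optimal plan}
Define the anchors and the grid by
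\begin{align*}
 \mathcal A&=\{Q_u+\gamma:\ 0\leq u\leq T,\ \gamma\in\Hs_u\},\\
 G&=\Bigl\{a\pm\sum_{\ell=1}^m n_\ell b_\ell:\ a\in\mathcal A,\ \nvec\in\mathbb Z_{\geq0}^m,\ \sum_{\ell=1}^m n_\ell\leq T\Bigr\}.
\end{align*}
Then $|G|\leq2(KT+1)\binom{T+m}{m}=O_m(KT^{m+1})$. The next lemma is the classical extreme-point property in cumulative form; compare \citet{mehiri2026} and \citet{papcritical}.

\begin{lemma}[Grid optimum]\label{lem:grid}
A feasible instance has an optimal plan with $z_t\in G$ for all $t$. The sorted grid can be built in $O_m(KT^{m+2})$ time and $O_m(KT^{m+1})$ space.
\end{lemma}
\begin{proof}
Choose an available piece for every $x_t$ and every $s_t$. The plans respecting this choice form a polyhedron without lines, on which the objective is concave and nonnegative. A concave function bounded below on a nonempty polyhedron without lines attains its infimum at a vertex \citep[Corollary~32.3.4]{rockafellar1970}. There are finitely many choices, so some such vertex is optimal.

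At this vertex, link $t-1$ to $t$ whenever $x_t$ is a breakpoint. This divides $\{0,\ldots,T\}$ into runs. Suppose a run has no index $u$ with $s_u\in\Hs_u$. Then it does not contain $0$, its stocks are interior to their pieces, and so are the productions joining it to neighboring runs. All its stocks can be shifted by a small amount in either direction, which is impossible at a vertex. Hence every run contains an index $u$ with $z_u\in\mathcal A$. Every other $z_t$ in that run is obtained from $z_u$ by adding, or by subtracting, at most $T$ breakpoints.

Merging the $T+1$ lists of anchors takes $O(KT^2)$ time. Starting from $X=\mathcal A$, replace $X$ by $\bigcup_{\ell=0}^m(X+b_\ell)$ a total of $T$ times, merging sorted lists and deleting duplicates. Do the same with $-b_\ell$, and merge the two results. Each round costs $O_m(|G|)$.
\end{proof}

\section{An improved exact algorithm}\label{sec:algorithm}
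We first reduce each period to staircase searches of total size $O_m(|G|)$. We then show how to search a staircase in linear time.

\subsection{The recurrence and its staircases}
Set $F_0(s_0)=0$ and $F_0(z)=+\infty$ for all other $z\in G$. For $t\geq1$ and $z\in G$, let
\begin{equation}\label{eq:bellman}
 F_t(z)=h_t(z-Q_t)+\min_{z'\in G}\bigl\{F_{t-1}(z')+p_t(z-z')\bigr\}.
\end{equation}
This is the shortest-path recurrence for plans on the grid. By Lemma~\ref{lem:grid}, the optimal value is $\min_{z\in G}F_T(z)$.

An $r\times c$ \emph{staircase} $M$ has entries in columns $1,\ldots,f(i)$ of row $i$, where $1\leq f(1)\leq\cdots\leq f(r)=c$. It is \emph{totally monotone} if
\begin{equation}\label{eq:tm}
 M(i,j)\leq M(i,k)\ \Longrightarrow\ M(i',j)\leq M(i',k)
 \qquad(i<i',\ j<k\leq f(i)).
\end{equation}
Thus new columns appear as the row index grows, while old columns become more competitive. Reversing the rows of a Monge rising staircase in the sense of \citet{papmonge} gives a matrix of this type.

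For $j<k$, say that $j$ \emph{beats} $k$ in row $i$ if $M(i,j)\leq M(i,k)$, and that $k$ beats $j$ otherwise. The \emph{winner} of a row is its leftmost minimum, which beats every other column of the row. If a complete $r\times c$ matrix satisfies~\eqref{eq:tm}, SMAWK finds all winners in $O(r+c)$ time \citep{aggarwal1987}; reversing the rows gives the usual form of that result.

\begin{lemma}[Staircases of one period]\label{lem:period}
In $O_m(|G|)$ time, the minimization in~\eqref{eq:bellman} for all $z\in G$ reduces to finding winners in totally monotone staircases with $O_m(|G|)$ rows and columns in total. Each entry takes constant time to evaluate.
\end{lemma}
\begin{proof}
We follow the decomposition used by \citet{papmonge}. Treat each of the at most $2m+2$ pieces $J\in\mathcal J_t$ separately. Rows are the points $z\in G$, and columns are the points $z'\in G$ with $F_{t-1}(z')<\infty$, both in increasing order. Define $M(z,z')=F_{t-1}(z')+p_t(z-z')$ when $z-z'\in J$. For $z_1<z_2$ and $z'_1<z'_2$, concavity on $J$ gives
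\begin{equation}\label{eq:monge}
 M(z_1,z'_2)-M(z_1,z'_1)\leq M(z_2,z'_2)-M(z_2,z'_1)
\end{equation}
whenever the four entries are defined. This inequality implies~\eqref{eq:tm} on any staircase, and it is preserved when both orders are reversed. Rows and columns without entries are discarded throughout.

If $J$ is a ray, $M$ is already a staircase. Otherwise write $J=[\ell,\ell+\Delta]$ with $\Delta\geq0$. Take the first unassigned row $z^*$, put $v=z^*-\ell$, and group the rows in $[z^*,z^*+\Delta]$. Row $z$ of this group has the columns in $(v,z-\ell]$ and those in $[z-\ell-\Delta,v]$. The first sets form a staircase. The second sets form a staircase after both orders are reversed. Repeat with the next unassigned row.

A group uses only columns in $[v-\Delta,v+\Delta]$, and successive values of $v$ differ by more than $\Delta$. Each row and each column therefore occurs in at most two staircases. Monotone pointers find all the boundaries in linear time.
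\end{proof}

\subsection{Reduction to triangular matrices}
A staircase is \emph{triangular of order $n$} if $r=c=n$ and $f(i)=i$. Reductions of the following kind are used by \citet{klawe1990}.

\begin{lemma}[Triangular reduction]\label{lem:tri}
Finding the winners of an $r\times c$ totally monotone staircase reduces, in $O(r+c)$ time, to the same task for a totally monotone triangular matrix of order $c$.
\end{lemma}
\begin{proof}
Call a maximal run of rows with equal $f$ a \emph{tread}. Let $\rho(k)$ be the last row of the first tread with $f\geq k$. Since $\rho$ is nondecreasing, the triangular matrix $M'(k,j)=M(\rho(k),j)$, $j\leq k$, is totally monotone. Its winners include the winner of the last row of each tread.

Process the treads in order, keeping an increasing list of columns. At each tread, append its new columns, and let $j$ win its last row. By~\eqref{eq:tm}, column $j$ beats all earlier columns throughout the tread. It also beats the listed columns after $j$ in all subsequent rows. Apply SMAWK to the rows of the tread and the listed columns from $j$ onward, and then delete the listed columns after $j$. No deleted column wins a later row, so the procedure is correct. Each call takes time linear in the number of its rows and deleted columns.
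\end{proof}

\subsection{A scan with deadlines and strides}
Let $M$ be totally monotone and triangular of order $n$. For $j<k$, there is a \emph{crossing row} $\chi(j,k)\in\{k-1,\ldots,n\}$ such that $k$ beats $j$ exactly in rows $k,\ldots,\chi(j,k)$. For $k\leq i\leq n$, one comparison in row $i$ decides whether $\chi(j,k)\geq i$.

A stack algorithm that locates crossing rows by binary search takes $O(n\log n)$ time \citep{galil1989}. Algorithm~\ref{alg:scan} instead spends a constant number of comparisons on each push or pop. Column $k$ receives a \emph{deadline} $D_k$, after which it cannot win, and a \emph{stride} $\delta_k$, which is a power of two. A new column continues the search of the column below it. It asks whether its crossing row is within one stride of the current row, within one stride of the deadline, or in between. The three outcomes are called a \emph{reset}, a \emph{hit} and a \emph{miss}.

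\begin{algorithm}[t]
\caption{Scan a triangular matrix of order $n$}\label{alg:scan}
\begin{algorithmic}[1]
\State Start with an empty stack
\For{$k=1,\ldots,n$}
 \While{the stack has a top $j$ with $D_j<k$ or $\chi(j,k)\geq D_j$}
  \State Pop $j$ and set $e_j\gets k-1$
 \EndWhile
 \If{the stack is empty}
  \State $(D_k,\delta_k)\gets(n,1)$ \Comment{root}
 \Else
  \State Make the top $j$ the parent of $k$; set $(D,\delta)\gets(D_j,\delta_j)$
  \If{$k+\delta\geq D$ or $\chi(j,k)<k+\delta$}
   \State $(D_k,\delta_k,\lambda_k)\gets(\min\{D,k+\delta\},\ 1,\ k-1)$ \Comment{reset}
  \ElsIf{$\chi(j,k)\geq D-\delta$}
   \State $(D_k,\delta_k,\lambda_k)\gets(D,\ \lceil\delta/2\rceil,\ \max\{k+\delta,D-\delta\})$ \Comment{hit}
  \Else
   \State $(D_k,\delta_k,\lambda_k)\gets(D-\delta,\ 2\delta,\ k+\delta)$ \Comment{miss}
  \EndIf
 \EndIf
 \State Push $k$
\EndFor
\State Set $e_j\gets n$ for every $j$ left on the stack
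\end{algorithmic}
\end{algorithm}

The conditions are evaluated from left to right, so every comparison is made in a row between $k$ and $n$. The scan takes $O(n)$ time, and its parent pointers define a forest. For a nonroot $k$, we call its parent's stride the \emph{input stride} of $k$. Define the integer intervals
\[
 I_k=\{k,\ldots,e_k\},\qquad U_k=\{\lambda_k+1,\ldots,e_k\},
\]
the second only for nonroots. The interval $U_k$ may be empty, and $U_k\subseteq I_k$.

\begin{lemma}[Scan invariants]\label{lem:scan}
The following statements hold.
\begin{enumerate}[label=(\alph*),nosep]
\item If $j$ is the parent of $k$, then $k\leq D_k\leq D_j$ and $\lambda_k\leq\chi(j,k)<D_k$.
\item The set $I_j$ consists of $j$ and its descendants, and $e_j\leq D_j$.
\item If $j$ wins row $i$, then $i=j$ or $i\in U_k$ for some child $k$ of $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
When the popping stops at $j$, we have $k\leq D_j$ and $\chi(j,k)<D_j$. Part~(a) follows from the tests in each of the three cases.

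The descendants of $j$ are the columns pushed while $j$ is on the stack, which gives the first claim of~(b). Their deadlines are at most $D_j$. If they and $j$ have not left earlier, they are all popped when column $D_j+1$ arrives. Hence $e_j\leq D_j$.

For~(c), column $j$ wins no row after $D_j$: either it is a root and $D_j=n$, or its parent beats it there. If $j$ is popped by a column $k\leq D_j$, then $k$ beats $j$ in rows $k,\ldots,D_j$. Thus $j$ can win only rows in $I_j$. The intervals $I_k$ of its children partition $I_j\setminus\{j\}$, and child $k$ beats $j$ in rows $k,\ldots,\lambda_k$.
\end{proof}

\subsection{Eliminating a quarter of the columns}
Put $C=2^{12}$, and call a nonroot $k$ \emph{costly} if $|U_k|>C$. By Lemma~\ref{lem:scan}(c), a column without costly children can win only its diagonal row and at most $C$ rows per child. We show that a constant fraction of the columns are not costly.

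\begin{lemma}[Costly hits]\label{lem:hits}
At most $4n/C$ hits are costly.
\end{lemma}
\begin{proof}
Let $k$ be a costly hit with input stride $\delta$. Since $|U_k|\leq D_k-\lambda_k\leq\delta$, we have $\delta>C$. Since $e_k>\lambda_k$, we also have
\[
 k+\delta<e_k\leq D_k<e_k+\delta.
\]
Fix $\delta$, and group these hits by $q=\lfloor e_k/\delta\rfloor$, where $1\leq q\leq n/\delta$. Every hit in group $q$ satisfies $k<q\delta\leq e_k$, so it is an ancestor of column $q\delta$. The group therefore lies on one downward path. Its deadlines belong to $[q\delta,(q+2)\delta)$.

After one of these hits, the stride is $\delta/2$. Before the next one on the path, the stride must return to $\delta$. This requires a miss with input stride $\delta/2$, which lowers the deadline by $\delta/2$. Deadlines never increase down a path, so a group has at most four members. Summing $4n/\delta$ over the powers of two greater than $C$ proves the claim.
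\end{proof}

Call $k$ \emph{large} if $|I_k|>C$. Other columns are not costly. Link every large column that has a large child to one child with the largest subtree. This partitions the large columns into downward paths, as in the heavy-path decomposition of \citet{sleator1983}. The \emph{rank} of a path with top $k$ is $L=\lceil\log_2|I_k|\rceil\geq13$.

Tops of paths of equal rank $L$ have disjoint subtrees. Indeed, suppose one top $k'$ were a proper descendant of another top $k$. The parent of $k'$ would have a second child with a subtree at least as large, giving $|I_k|>2|I_{k'}|>2^L$. Consequently,
\begin{equation}\label{eq:ranks}
 \text{at most $n/2^{L-1}$ paths have rank $L$.}
\end{equation}
On a path of rank $L$, call a miss \emph{long} if its input stride is at least $2^L$, and \emph{short} otherwise. A long miss has $\lambda_k\geq k+2^L>e_k$, so it is not costly.

\begin{lemma}[Progress along a path]\label{lem:path}
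A path $P$ of rank $L$ contains at least $\frac13\bigl(|P|-2(L+1)^2\bigr)$ columns that are hits or long misses.
\end{lemma}
\begin{proof}
Omit the top of $P$. Among its other columns, let $N_h$, $N_r$, $N_+$ and $N_-$ count the hits, resets, long misses and short misses.

The quantity $\min\{\log_2\delta_k,L\}$ stays in $[0,L]$ along $P$. It increases by one at a short miss and is unchanged at a long miss. It decreases by at most one at a hit and by at most $L$ at a reset. Hence
\begin{equation}\label{eq:short}
 N_-\leq L+N_h+LN_r.
\end{equation}

We next show that the input strides of the resets strictly decrease along $P$. Let $k$ be a reset with input stride $\delta$. Then $D_k\leq k+\delta$, and $\delta>1=\delta_k$ because $k$ is large. Consider a miss at a descendant $k'$ of $k$, with input stride $\delta'$ and parent's deadline $D'$. Its tests give
\[
 k'+\delta'<D'-\delta',\qquad D'\leq D_k\leq k+\delta,
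\]
so its new stride $2\delta'$ is less than $\delta$. Only misses increase strides. Thus $k$ and all its descendants have strides less than $\delta$, as required.

It follows that at most $2L$ resets have input stride less than $2^{2L}$. Consider any other reset except the first one counted. Since the preceding reset, the stride has grown from $1$ to at least $2^{2L}$, which takes at least $L$ long misses. Therefore
\begin{equation}\label{eq:resets}
 N_r\leq2L+1+N_+/L.
\end{equation}
Combining~\eqref{eq:short} and~\eqref{eq:resets}, we obtain
\begin{align*}
 |P|&=1+N_h+N_++N_-+N_r\\
 &\leq1+L+2N_h+N_++(L+1)N_r\\
 &\leq2N_h+3N_++2(L+1)^2.\qedhere
\end{align*}
\end{proof}

\begin{proposition}[Elimination]\label{prop:quarter}
At most $3n/4$ columns are costly.
\end{proposition}
\begin{proof}
Count the columns that are not large, together with the hits and long misses on the paths, and subtract the costly hits. By Lemmas~\ref{lem:hits} and~\ref{lem:path} and by~\eqref{eq:ranks}, the number of columns that are not costly is at least
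\[
 \frac n3-\frac23\sum_{L\geq13}\frac{(L+1)^2n}{2^{L-1}}-\frac{4n}{C}
 =n\Bigl(\frac13-\frac23\cdot\frac{454}{4096}-\frac4{4096}\Bigr)>\frac n4.\qedhere
\]
\end{proof}

\begin{theorem}[Linear-time staircase searching]\label{thm:stair}
Given the row lengths and constant-time access to entries, all winners of an $r\times c$ totally monotone staircase can be found deterministically in $O(r+c)$ time and space. Entries are used only in comparisons within a row.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:tri}, it suffices to treat a triangular matrix of order $n$. Run Algorithm~\ref{alg:scan}, and let $V$ be the set of parents of costly columns. Proposition~\ref{prop:quarter} gives $|V|\leq3n/4$.

For every column $j\notin V$, list the entry $(j,j)$ and the entries $(i,j)$ with $i\in U_k$ for a child $k$ of $j$. The list has at most $(C+1)n$ entries. By Lemma~\ref{lem:scan}(c), it contains every winner outside $V$.

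If $V$ is nonempty, its columns and the rows from $\min V$ onward form a totally monotone staircase. Find its winners by Lemma~\ref{lem:tri} and one recursive call of order $|V|$. In each row, take the best of this winner, if any, and the listed entries. Storing original row and column indices at each level keeps entry access constant. The time and space satisfy $\tau(n)\leq\tau(\lfloor3n/4\rfloor)+O(n)$, and are therefore $O(n)$.
\end{proof}

\subsection{Correctness and complexity}
The lot-sizing algorithm builds $G$ and evaluates~\eqref{eq:bellman} for $t=1,\ldots,T$, using Lemma~\ref{lem:period} and Theorem~\ref{thm:stair} in each period.

\begin{theorem}[Upper bound]\label{thm:upper}
Fix $m\geq1$. Under Assumptions~\ref{ass:prod} and~\ref{ass:stock}, an optimal plan can be found, or infeasibility detected, by a deterministic algorithm using $O_m(KT^{m+2})$ operations and $O_m(KT^{m+1})$ space.
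\end{theorem}
\begin{proof}
Lemma~\ref{lem:grid} shows that $\min_zF_T(z)$ is the optimal value, and that it is infinite exactly for infeasible instances. Each period takes $O_m(|G|)$ time, and only two consecutive functions $F_t$ are stored. This proves the bounds for the value.

We recover a plan by the halving technique of \citet{hirschberg1975}. For $T=1$, the minimizing state determines the plan. Otherwise put $u=\lfloor T/2\rfloor$. With each finite $F_t(z)$ for $t\geq u$, carry the stock at time $u$ on a minimizing path. At the end we know the stock $s^*$ at time $u$ in an optimal plan. Recursively solve periods $1,\ldots,u$ with final stock fixed at $s^*$, and periods $u+1,\ldots,T$ with initial stock $s^*$. The two solutions concatenate to an optimal plan.

Both subproblems satisfy the assumptions with the same $m$ and $K$; in the first, replace $\Hs_u$ by $\{s^*\}$. Each builds its own grid. Depth $i$ of the recursion has at most $2^i$ problems with horizon at most $\lceil T/2^i\rceil$, so the total time is $O_m(KT^{m+2})$. The calls reuse the same workspace.
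\end{proof}

\section{A matching lower bound}\label{sec:lower}
We construct an instance with $\Omega_m(KT^{m+1})$ optimal plans that have distinct stocks throughout a run of $\Omega_m(T)$ periods. Holding costs in this run are strictly concave on the integers. Any one of these stocks can then be made cheaper in any one of these periods, without changing the cost function elsewhere. The difficulty is that strict concavity tends to break ties, so the other periods must cancel it exactly.

\subsection{A horizon that stores digits}
Fix $m,K\geq1$ and an integer $n\geq1$. Set
\[
 W=\begin{cases}n,&K=1,\\(K-1)(n+1),&K\geq2,\end{cases}
 \qquad R=4(W+1),\qquad b_j=R^j\ \ (1\leq j\leq m),\qquad B=b_m.
\]
Every period has the stock levels $0,n+1,\ldots,(K-1)(n+1)$. Initial stock is zero, backlog is forbidden, and production is limited to $[0,B]$. For now, terminal stock may be any nonnegative number.

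Until Section~\ref{subsec:admissible}, we consider only integer plans with nonnegative stock that use \emph{permitted} quantities. An \emph{idle} period permits only $0$. A $\{b,b'\}$-period permits those two breakpoints. A \emph{free} period permits every integer in $[b_{m-1},B]$. A \emph{withdrawal} of $d$ is an idle period with demand $d$. Demands and charges are zero unless specified.

A \emph{reader} consists of $n+1$ consecutive $\{0,b_1\}$-periods, numbered $u=0,\ldots,n$ and each having demand $1$, followed by a withdrawal of $b_1-n-1$. If its incoming stock is $\sigma$, its penalty is
\[
 2\sigma+\sum_{u:\ \text{period $u$ produces $b_1$}}\bigl(2(n-u)+1\bigr).
\]
The term $2\sigma$ is a linear holding charge in the period before the reader.

\begin{lemma}[Reader]\label{lem:reader}
The penalty of a reader is at least $2n+1$. Equality holds exactly when $\sigma\leq n$ and the only positive production is in period $u=\sigma$. This schedule is feasible and has outgoing stock $\sigma$.
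\end{lemma}
\begin{proof}
If $\sigma>n$, the penalty is at least $2n+2$. Otherwise periods $0,\ldots,\sigma$ have total demand $\sigma+1$, so some period $u\leq\sigma$ produces. The penalty is then at least $2\sigma+2(n-u)+1$, and any further production increases it. A single production at $u=\sigma$ covers the reader's total demand $b_1$ on time.
\end{proof}

The horizon consists of the following stages.
\begin{description}[leftmargin=1.5em]
\item[Stage $0$.] Begin with a free period with demand $b_{m-1}$. If $K=1$, follow it by a reader, with penalty $\Pi_0$. If $K\geq2$, follow it by $n+1$ idle periods with demand $1$, and let $\Pi_0=(s-W)^+$, where $s$ is the last stock. Denote the outgoing stock of this stage by $k_0$.
\item[Stage $j$, $1\leq j<m$.] A first block of $n$ $\{b_j,b_{j+1}\}$-periods is followed by $n$ $\{0,b_{j+1}\}$-periods and a withdrawal of $nb_{j+1}$. Let $k_j$ count the productions $b_j$ in this stage. The penalty $\Pi_j$ counts its productions $b_{j+1}$.
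\item[Stage $m$.] A first block of $n$ $\{0,B\}$-periods is followed by $n$ idle periods, called the \emph{plateau}. Let $k_m$ count the productions $B$ in this stage.
\item[Closing stage.] A free period, called the \emph{bridge}, is followed by $n$ $\{0,B\}$-periods, a withdrawal of $nB+B/2$, a reader, and a free period with demand $b_{m-1}+n$. This reader has incoming stock $\sigma$ and penalty $\Pi_m$.
\end{description}
These stages use at most $(2m+3)n+m+7$ periods. Given $T\geq3m+10$, take
\begin{equation}\label{eq:n}
 n=\left\lfloor\frac{T-m-7}{2m+3}\right\rfloor
\end{equation}
and append idle periods to reach length $T$.

Call a permitted plan \emph{regular} if it minimizes $(\Pi_0,\ldots,\Pi_m)$ lexicographically. Put $y_j=k_0+\sum_{i=1}^{j-1}k_ib_i$ for $1\leq j\leq m+1$. If $k_0\leq W$, all digits are at most $W$, and so
\begin{equation}\label{eq:small}
 0\leq y_j\leq W\,\frac{R^j-1}{R-1}<\frac{R^j}{4}.
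\end{equation}

\begin{lemma}[Regular plans]\label{lem:regular}
A regular plan has $k_0\leq W$ and $\sigma\leq n$, and satisfies the following.
\begin{enumerate}[label=(\alph*),nosep]
\item For $1\leq j\leq m$, stage $j$ starts with stock $y_j$ and ends with stock $y_{j+1}$.
\item For $1\leq j<m$, the first block of stage $j$ ends with stock $nb_{j+1}+y_j-(R-1)b_jk_j$.
\item The bridge produces $B/2+\sigma-y_m$ and ends with stock $B/2+Bk_m+\sigma$.
\end{enumerate}
Conversely, every choice of $k_0\in\{0,\ldots,W\}$ and $k_1,\ldots,k_m,\sigma\in\{0,\ldots,n\}$ occurs in a regular plan with $s_T=0$. The productions $b_j$ may be placed at the start of stage $j$, for every $1\leq j\leq m$.
\end{lemma}
\begin{proof}
We bound each penalty assuming that the earlier ones attain their bounds, and check that all the bounds can be attained together.

The minimum of $\Pi_0$ is $2n+1$ if $K=1$ and $0$ otherwise. In both cases it forces $k_0\leq W$. Every $k_0\in\{0,\ldots,W\}$ is possible, since the free period has range $B-b_{m-1}\geq R>W+n+1$.

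Suppose stage $j<m$ starts with stock $y_j$. Statement~(b) follows from $b_{j+1}-b_j=(R-1)b_j$. The stage ends with stock $y_{j+1}+(\Pi_j-n)b_{j+1}$. By~\eqref{eq:small}, nonnegativity forces $\Pi_j\geq n$. Equality is attained by making exactly $k_j$ productions in the second block, whatever the first block does. This proves~(a) for $j<m$, and~(a) is immediate for $j=m$.

By Lemma~\ref{lem:reader}, $\Pi_m\geq2n+1$, and equality forces $\sigma\leq n$. If the block after the bridge produces $B$ exactly $\ell$ times, balance requires the bridge to produce
\[
 x=B/2+\sigma-y_m+(n-k_m-\ell)B.
\]
Now $B/2+\sigma-y_m\in(B/4,3B/4)$ and $b_{m-1}\leq B/4$. Hence $x$ is permitted exactly when $\ell=n-k_m$. This proves~(c) and shows that every $\sigma\leq n$ is possible. Finally, production $b_{m-1}+n-\sigma$ in the last free period gives $s_T=0$.
\end{proof}

The plateau stock of a regular plan is $y_{m+1}$. Since all digits are less than $R$, its set $\mathcal S$ of possible values satisfies
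\begin{equation}\label{eq:S}
 |\mathcal S|=(W+1)(n+1)^m\geq\max\{1,K/2\}\,(n+1)^{m+1}.
\end{equation}

\subsection{Cancelling the concavity}
Define the positive constants
\[
 \mu=nB,\qquad A_m=n+\mu,\qquad \phi_m=\mu B(B+2),\qquad \psi=\mu(B+2),
\]
and, for $j=m-1,\ldots,1$,
\[
 \gamma_j=\frac{A_{j+1}}{R-1},\qquad A_j=A_{j+1}+\gamma_j,\qquad \phi_j=RA_{j+1}b_j^2.
\]
Let $\Gamma$ be the sum of the following charges, where $x$ and $s$ denote the production and ending stock of the period concerned.
\begin{enumerate}[label=(\roman*),nosep]
\item If $K=1$, production in period $u$ of the first reader costs $A_1u^2$. If $K\geq2$, each idle period of stage $0$ costs $2A_1\sum_{\kappa=1}^{K-1}(s-\kappa(n+1))^+$, and the last of them also costs $A_1s$.
\item For $1\leq j\leq m$, producing $b_j$ in the $i$th period of the first block of stage $j$ costs $\phi_j(2i-1)$.
\item For $1\leq j<m$, the last period of that block also costs $-\gamma_j(s-nb_{j+1})^2$.
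\item Each plateau period costs $-s^2$.
\item The bridge costs $-\mu(x-B/2)^2-\mu(s-B/2)^2$.
\item Production in period $u$ of the closing reader costs $\psi u^2$.
\end{enumerate}
The negative charges will be removed in Section~\ref{subsec:admissible}.

\begin{lemma}[Ties]\label{lem:ties}
Every regular plan has $\Gamma\geq0$. For each $S\in\mathcal S$, some regular plan has $\Gamma=0$, plateau stock $S$ and $s_T=0$.
\end{lemma}
\begin{proof}
On a regular plan, charge~(i) equals $A_1k_0^2=A_1y_1^2$. For $K=1$, this follows from Lemma~\ref{lem:reader}. For $K\geq2$, the idle periods have stocks $k_0+n,\ldots,k_0$, so the charge is
\[
 2A_1\sum_{i=1}^{W}(k_0-i)^++A_1k_0=A_1k_0^2.
\]
Charge~(ii) in stage $j$ is at least $\phi_jk_j^2$, with equality when the productions $b_j$ come first.

For $1\leq j<m$, expansion gives
\begin{equation}\label{eq:digit}
 A_jy_j^2+\phi_jk_j^2-\gamma_j\bigl(y_j-(R-1)b_jk_j\bigr)^2
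 =A_{j+1}(y_j+b_jk_j)^2=A_{j+1}y_{j+1}^2.
\end{equation}
By Lemma~\ref{lem:regular}(b) and induction, the charges before stage $m$ total at least $A_my_m^2$. Write $y=y_m$ and $k=k_m$. Adding the remaining charges and using Lemma~\ref{lem:regular}(c), we get
\begin{align}
 \Gamma&\geq A_my^2+\phi_mk^2-n(y+Bk)^2-\mu(\sigma-y)^2-\mu(Bk+\sigma)^2+\psi\sigma^2\notag\\
 &=\mu\bigl(B(\sigma-k)^2+2y(\sigma-k)\bigr).\label{eq:last}
\end{align}
This is nonnegative because $\sigma-k$ is an integer and $0\leq2y<B$. For any digits $k_0,\ldots,k_m$, the plan in the converse part of Lemma~\ref{lem:regular} with $\sigma=k_m$ gives $\Gamma=0$.
\end{proof}

\subsection{Admissible cost functions}\label{subsec:admissible}
We now turn the penalties and charges into an instance of~\eqref{eq:problem} with real-valued plans.

\begin{lemma}[Base instance]\label{lem:base}
There is an instance satisfying Assumptions~\ref{ass:prod} and~\ref{ass:stock}, with production domain $[0,B]$ and stock domain $[0,\infty)$, that has the following properties.
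\begin{enumerate}[label=(\alph*),nosep]
\item All costs are continuous, nondecreasing, zero at zero, and affine between consecutive integers. Their values at integers are integers bounded by $(KT)^{O_m(1)}$.
\item For each $S\in\mathcal S$, some optimal plan uses only permitted quantities and has plateau stock $S$ and $s_T=0$.
\item In each plateau period, the holding cost on $\{0,\ldots,TB\}$ has first differences at least $1$ and second differences at most $-2$.
\item Every feasible plan is a convex combination of feasible integer plans, and its cost is the same combination of their costs.
\end{enumerate}
\end{lemma}
\begin{proof}
No stock exceeds $TB$. Define the costs first at permitted quantities and at integer stocks in $[0,TB]$, by collecting the terms of
\[
 (R-1)^{m-1}\Gamma+\sum_{j=0}^m\Lambda^{m+1-j}\,\Pi_j.
\]
All these values are integers when $\Lambda$ is. For sufficiently large $\Lambda$, the best permitted plans are the regular plans minimizing $\Gamma$. Give every other integer production in $[0,B]$ one common cost $\Lambda'$. Choose it larger than all permitted costs, and large enough that no integer plan using it is optimal. Interpolate linearly between consecutive integers.

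Each production cost is concave on each piece. Indeed, either the piece is the permitted range of a free period, where the cost is zero or a concave quadratic, or all its interior integer values equal $\Lambda'$ and its endpoint values are no larger. Each holding cost is a sum of concave terms and of terms that are affine between consecutive stock levels.

Add $\theta s$ to every holding cost, with the integer $\theta$ large enough to make all first differences at least $1$. Extend each holding cost beyond $TB$ as a constant, which preserves concavity on the last piece. Add $(\theta'-\theta(T-t+1))x$ to $p_t$, with the integer $\theta'\geq0$ large enough to make every $p_t$ nondecreasing. Finally, subtract from each function its value at zero. Balance gives
\[
 \sum_ts_t=\sum_t(T-t+1)(x_t-d_t),\qquad \sum_tx_t=s_T+Q_T.
\]
Thus these adjustments add a constant and $\theta's_T\geq0$ to the objective. The plans of Lemma~\ref{lem:ties} remain optimal among integer plans. Each successive constant can be chosen polynomial in $KT$, so~(a) and~(c) hold.

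For~(d), bound each $x_t$ and $s_t$ by rounding its value down and up. The balance equations are network-flow constraints, so the resulting polytope has integer vertices. The objective is affine on this polytope. This proves~(d), and~(b) follows.
\end{proof}

\subsection{Hiding one cheaper stock level}
\begin{theorem}[Lower bound]\label{thm:lower}
Fix $m\geq1$, and let $K\geq1$ and $T\geq3m+10$. Suppose an algorithm returns the optimal value with probability at least $2/3$ on every instance. Then it makes $\Omega_m(KT^{m+2})$ cost queries in expectation on some instance. The same holds for an algorithm that returns an optimal plan with probability at least $2/3$.

Both statements remain true for instances with capacity $b_m$, no backlogging, stock levels common to all periods, and costs as in Lemma~\ref{lem:base}(a). Terminal stock may be required to be zero or allowed to be any nonnegative number.
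\end{theorem}
\begin{proof}
Let $\OPT$ be the optimal value of the base instance. For a plateau period $\tau$ and $S\in\mathcal S\setminus\{0\}$, form the instance $\mathcal I_{\tau,S}$ by lowering $h_\tau(S)$ by one and interpolating again. We have $0<S<TB$. By Lemma~\ref{lem:base}(c), the new holding cost is still concave and nondecreasing. It differs from the old one only on $(S-1,S+1)$.

In $\mathcal I_{\tau,S}$, an integer plan with $s_\tau\neq S$ costs at least $\OPT$. An integer plan with $s_\tau=S$ costs at least $\OPT-1$, and a plan from Lemma~\ref{lem:base}(b) attains this value. The proof of Lemma~\ref{lem:base}(d) applies unchanged. Hence the optimal value is $\OPT-1$, and every optimal plan has $s_\tau=S$. Requiring $s_T=0$ changes none of these conclusions.

Let $\pi_{\tau,S}$ be the probability that the algorithm, run on the base instance, queries $h_\tau$ somewhere in $(S-1,S+1)$. With the same random choices, its runs on the two instances agree until such a query occurs. The probabilities of any output event on the two instances therefore differ by at most $\pi_{\tau,S}$.

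An algorithm for the value outputs $\OPT-1$ with probability at most $1/3$ on the base instance, and at least $2/3$ on $\mathcal I_{\tau,S}$. Thus $\pi_{\tau,S}\geq1/3$. For an algorithm that outputs a plan, fix $\tau$. On the base instance, at most two values $S$ occur as the output stock $s_\tau$ with probability greater than $1/3$. For every other $S\in\mathcal S\setminus\{0\}$, we again get $\pi_{\tau,S}\geq1/3$.

One query lies in at most two of the intervals. The expected number of queries on the base instance is consequently at least
\[
 \frac12\sum_{\tau,S}\pi_{\tau,S}\geq\frac{n(|\mathcal S|-3)}{6}=\Omega_m(KT^{m+2}),
\]
by~\eqref{eq:n} and~\eqref{eq:S}, since $|\mathcal S|\geq4$.
\end{proof}

Theorems~\ref{thm:upper} and~\ref{thm:lower} together prove~\eqref{eq:main}.

\section{Special cases and scope}\label{sec:special}
\subsection{Capacities, minimum quantities, and regimes}
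For $K=1$, the hard instances have holding costs that are concave on all of $[0,\infty)$. They therefore belong to the basic model of \citet{koca2014}. When also $m=1$, they belong to the constant-capacity model of \citet{florian1971}.

Two small changes cover the other rows of Table~\ref{tab:cases}. For $m=2$, delete $(0,b_1)$ from every production domain. No permitted quantity is lost, so the lower bound holds for the minimum-order domain $\{0\}\cup[b_1,b_2]$. To remove the capacity, extend each $p_t$ linearly beyond $B$ with an integer slope greater than $\OPT$. An integer plan producing more than $B$ is then not optimal, and the argument for Lemma~\ref{lem:base}(d) still applies.

\begin{table}[ht]
\centering\small
\caption{Deterministic bounds with concave holding costs. The last column also holds for randomized algorithms.}\label{tab:cases}
\begin{tabular}{@{}lccc@{}}
\toprule
Production model & \citet{koca2014} & \citet{papmonge} & This paper\\
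\midrule
Constant capacity & $O(T^4)$ & $O(T^3\alpha(T+2))$ & $\Theta(T^3)$\\
Two regimes & $O(T^5)$ & $O(T^3\alpha(T+2))$ & $\Theta(T^3)$\\
Minimum order and capacity & $O(T^6)$ & $O(T^4\alpha(T+2))$ & $\Theta(T^4)$\\
$m$ breakpoints & $O(T^{2m+3})$ & $O(T^{m+2}\alpha(T+2))$ & $\Theta(T^{m+2})$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Backlogging and time-varying stock limits}
Backlogging with costs concave on each side of zero has $K=1$. Arbitrary period-specific limits on inventory and backlog add at most two levels per period. Theorem~\ref{thm:upper} therefore solves these models in $O_m(T^{m+2})$ time. Representing such limits by one common set, as in \citet{papmonge}, can require $\Theta(T)$ levels.

\subsection{Limits of the results}
The upper bound counts exact arithmetic operations, not bit operations. The constant $C$ was chosen for a short proof. The algorithm has not been implemented, and we make no claim about its practical speed.

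The lower bound concerns costs accessed by evaluation, and it uses nonlinear holding costs. It does not rule out faster algorithms for linear holding costs or for costs given by short explicit formulas. We do not claim that the space bound is optimal.

\section{Conclusions}\label{sec:conclusion}
Lot sizing with $m$ common production breakpoints and $K$ stock levels per period has complexity $\Theta_m(KT^{m+2})$ in the cost-oracle model, and randomization does not change its order. The upper bound follows from searching totally monotone staircases in deterministic linear time. That search can replace the Klawe--Kleitman algorithm wherever all entries are available in advance. The lower bound shows that the evaluations of the holding cost in the grid recurrence cannot be reduced by more than a constant factor in the worst case.

Two questions remain. The first is whether the exponent $m+2$ can be lowered when holding costs are linear, beginning with the cubic bound of \citet{hoesel1996}. The second is whether staircase searching stays linear online, when a column becomes available only after the preceding row minima are known.

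\end{document}
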